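\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Ex}[lem]{Example}
\newtheorem{Rem}[lem]{Remark}
\newenvironment{ex}{\begin{Ex}\rm}{\end{Ex}}
\newenvironment{rem}{\begin{Rem}\rm}{\end{Rem}}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
\large\textbf{Characteristic Polynomials and the Dimension Inequality\\ for Unmixed Modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\small
We give a short proof of the following theorem of Sather-Wagstaff. Let $M$ be a finitely generated module over a local ring $(R,\m)$, with $R/\ann(M)$ quasi-unmixed and containing a field. If $\p,\q$ are primes in the support of $M$ with $\p$ analytically unramified, $\sqrt{\p+\q}=\m$ and $e(M_\p)=e(M)$, then
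\[ \dim(R/\p)+\dim(R/\q)\leq\dim(M). \]
The proof compares the multiplicities of two roots of a characteristic polynomial with its degree. It needs neither Nagata's theorem on localizing multiplicities nor Serre's intersection theorem. The same argument yields a symmetric form of the inequality and a case of mixed characteristic.

\normalsize

\section{Introduction}

Our rings are commutative and Noetherian, and our modules are finitely generated. The multiplicity of a module $M$ over a local ring is written $e(M)$.

Let $\p$ and $\q$ be primes of a regular local ring $(R,\m)$ with $\sqrt{\p+\q}=\m$. Serre~\cite{serre} proved that
\[ \dim(R/\p)+\dim(R/\q)\leq\dim(R), \]
and conjectured that the intersection multiplicity of $R/\p$ and $R/\q$ is positive when equality holds. (Proofs of positivity have recently appeared in \cite{oai-serre,ma,lau}; they play no part here.) Their work on positivity led Kurano and Roberts~\cite{kr} to conjecture that, in the case of equality, $\p^{(n)}\cap\q\subseteq\m^{n+1}$ for all $n>0$. Sather-Wagstaff recast this containment as a dimension inequality for hypersurfaces. He proved such an inequality for excellent Cohen-Macaulay rings containing a field~\cite{sw-cm}, and then in the following generality.

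\begin{thm}\label{thm:sw}
\textnormal{(\cite{sw} Theorem 3.2)}
Let $M$ be a module over a local ring $(R,\m)$, with $R/\ann(M)$ quasi-unmixed and containing a field. Let $\p,\q$ be primes in the support of $M$. If $\p$ is analytically unramified, $\sqrt{\p+\q}=\m$ and $e(M_\p)=e(M)$, then $\dim(R/\p)+\dim(R/\q)\leq\dim(M)$.
\end{thm}

For $M=R$ and both primes analytically unramified, he later weakened the condition on multiplicities to $e(R_\p)+e(R_\q)>e(R)$; see \cite{sw-int} Theorem 2.2. The two proofs follow one plan. Nagata's localization theorem (\cite{nagata} (40.1)) reduces the problem to a ring or a domain, and (36.8) of the same book is used to enlarge the residue field. The projection formula (\cite{nagata} (23.1)) then controls the primes lying over a given prime of a Noether normalization. This shows that the contractions of $\p$ and $\q$ meet only at the closed point, and Serre's inequality is applied to them.

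The proof below uses none of these four results. It gives the following statement, which contains Theorem~\ref{thm:sw} as the case of (a) where $\sqrt{\p+\q}=\m$.

\bigskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\textit{Let $M$ be a module over a local ring $(R,\m)$, with $R/\ann(M)$ quasi-unmixed and containing a field. Let $\p,\q$ be primes in the support of $M$, with $\p$ analytically unramified. Suppose that either \textnormal{(a)} $e(M_\p)=e(M)$, or \textnormal{(b)} $\q$ is analytically unramified and $e(M_\p)+e(M_\q)>e(M)$. Then}
\[ \dim(R/\p)+\dim(R/\q)\leq\dim(M)+\dim(R/(\p+\q)). \]

The idea is that a line through points of multiplicities $a$ and $b$ on a hypersurface meets it at least $a+b$ times. After a flat extension, $M$ has rank $e(M)$ over a power series subring $A$ of $R$. Each $f\in R$ then has a characteristic polynomial $\chi\in A[T]$ of degree $e(M)$. Our key lemma says that
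\begin{center}
\textit{modulo any prime $\p$, the element $f$ is a root of $\chi$ of multiplicity at least $e(M_\p)$.}
\end{center}
At a point of $R/\p\otimes_AR/\q$, the element $f$ has two values, and both are roots of $\chi$. Their multiplicities add up to more than the degree, so the values coincide. Hence this tensor product has dimension at most $\dim(R/(\p+\q))$. A count of vector space dimensions finishes the proof.

The passage to the completion and the choice of $A$ are those of \cite{sw}. Polynomials of integral dependence over a regular subring were used by Villamayor~\cite{villamayor} to describe the locus of highest multiplicity, and the key lemma is in that spirit. A different reduction to hypersurfaces appears in \cite{sw-sym}. The final count is Serre's reduction to the diagonal~\cite{serre}, carried out on modules of finite length.

Section~\ref{sec:defs} lists the textbook facts we use, and Section~\ref{sec:main} contains the proof. Section~\ref{sec:mixed} adapts it to the mixed characteristic case treated in \cite{sw}. Section~\ref{sec:ex} computes $\chi$ in two examples.

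\section{Definitions and Background Results}\label{sec:defs}

Let $(S,\n)$ be a local ring and $N\neq0$ an $S$-module of dimension $h$. For large $n$, the length $\len(N/\n^nN)$ is a polynomial in $n$ with leading term $e(N)n^h/h!$. This defines the positive integer $e(N)$. The ring $S$ is \textit{quasi-unmixed} if $\hat S$ is equidimensional. A prime $\p$ is \textit{analytically unramified} if the completion of $S/\p$ is reduced. A system of parameters is \textit{reductive} if it generates a reduction of $\n$. By Nakayama's lemma, lifts of a system of parameters of $\gr_\n(S)$ consisting of linear forms are reductive.

Theorem numbers in the following list refer to Matsumura~\cite{mats}.

\begin{enumerate}
\item[(F1)] If $S\to S'$ is flat and local, and $\n S'$ is the maximal ideal of $S'$, then $N$ and $N\otimes_SS'$ have the same Hilbert-Samuel function. So they have the same dimension and multiplicity.

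\item[(F2)] Replacing $\n$ by a reduction in the definition of $e(N)$ does not change its value (14.13). If $S$ is regular and $\dim(N)=\dim(S)$, then $e(N)=\rank_S(N)$ (14.8).

\item[(F3)] Regular local rings are factorial, and their polynomial rings and localizations are regular (20.3, 19.5, 19.3). If $S$ is regular and $\dim(N)=\dim(S)-1$, the Associativity Formula (14.7) reads
\[ e(N)=\sum_{(g)}\len(N_{(g)})\ord(g). \]
Here $(g)$ runs over the height one primes, and $\ord$ is the $\n$-adic valuation, so that $\ord(g)=e(S/(g))$.

\item[(F4)] A complete local ring containing a field has a coefficient field (28.3). Complete local rings are catenary (29.4). Thus, if $S$ is complete and equidimensional, then $\Ht(\p)=\dim(S)-\dim(S/\p)$ for all primes $\p$.
\end{enumerate}

\section{The Main Theorem}\label{sec:main}

We begin with the key lemma.

\begin{lem}\label{lem:root}
Let $R$ be an equidimensional local ring, module-finite over a complete regular local subring $A$, and let $M$ be a faithful $R$-module. For each $f\in R$ there is a monic $\chi\in A[T]$ of degree $\rank_A(M)$ such that, for every prime $\p$ of $R$, the image of $\chi$ in $(R/\p)[T]$ is divisible by $(T-f)^{e(M_\p)}$.
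\end{lem}

\begin{proof}
Let $B=A[T]$ act on $M$ through $T\mapsto f$. Some monic polynomial kills $f$, and $B$ is factorial. So the height one primes in the support of $M$ over $B$ are generated by monic irreducible polynomials $g_1,\ldots,g_s$. Put
\[ n_i=\len(M_{(g_i)}),\qquad \chi=g_1^{n_1}\cdots g_s^{n_s}. \]
Let $K$ be the fraction field of $A$. By Gauss's lemma, the composition factors of the $K[T]$-module $M\otimes_AK$ are the fields $K[T]/(g_i)$, each occurring $n_i$ times. Thus $\chi$ is the characteristic polynomial of $f$ on $M\otimes_AK$, and its degree is $\rank_A(M)$.

Fix a prime $\p$, let $h=\Ht(\p)=\dim(M_\p)$, and let $P$ be the preimage of $\p$ in $B$. By (F4), applied to $R$ and to $A$, the prime $\p\cap A$ also has height $h$. Since $P$ lies over it and contains a monic polynomial, the regular local ring $B_P$ has dimension $h+1$. The torsion module $M_P$ therefore has dimension at most $h$.

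As $R$ is finite over $B$, the ideal $\p R_P$ is maximal. Hence $M_\p/\p^nM_\p=M_P/\p^nM_P$, which is a quotient of $M_P/P^nM_P$. Comparing lengths for large $n$, we get $\dim(M_P)=h$ and, by (F3),
\[ e(M_\p)\leq e(M_P)=\sum_in_i\ord(g_i)=\ord(\chi), \]
with orders taken in $B_P$.

Let $L$ be the fraction field of $R/\p$. Under $B\to L[T]$ the prime $(T-f)$ contracts to $P$, so there is a local map $B_P\to L[T]_{(T-f)}$. It follows that $(T-f)^{e(M_\p)}$ divides $\chi$ in $L[T]$. The divisor is monic, so it divides $\chi$ in $(R/\p)[T]$ as well.
\end{proof}

Next comes the dimension count.

\begin{lem}\label{lem:count}
Let $k$ be a field, and let $U,V$ be nonzero modules over $A=k[\![X_1,\ldots,X_d]\!]$. Then $\dim(U)+\dim(V)\leq d+\dim(U\otimes_AV)$.
\end{lem}

\begin{proof}
Write $N_n=N/(X_1,\ldots,X_d)^nN$ for any $A$-module $N$. On $U_n\otimes_kV_n$ the $d$ operators $\delta_i=X_i\otimes1-1\otimes X_i$ commute and satisfy $\delta_i^{2n}=0$. So they generate a local $k$-algebra of length at most $(2n)^d$. The quotient of $U_n\otimes_kV_n$ by their images is $U_n\otimes_AV_n=(U\otimes_AV)_n$. By Nakayama's lemma,
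\[ \len(U_n)\len(V_n)\leq(2n)^d\len\big((U\otimes_AV)_n\big). \]
For large $n$ both sides are polynomials in $n$. Compare their degrees.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a module over a local ring $(R,\m)$, with $R/\ann(M)$ quasi-unmixed and containing a field. Let $\p,\q$ be primes in the support of $M$, with $\p$ analytically unramified. Suppose that either
\begin{enumerate}
\item[\textnormal{(a)}] $e(M_\p)=e(M)$, or
\item[\textnormal{(b)}] $\q$ is analytically unramified and $e(M_\p)+e(M_\q)>e(M)$.
\end{enumerate}
Then $\dim(R/\p)+\dim(R/\q)\leq\dim(M)+\dim(R/(\p+\q))$.
\end{thm}

\begin{proof}
Replacing $R$ by $R/\ann(M)$, we take $M$ to be faithful. Let $d=\dim(R)$.

\medskip
Step 1. We reduce to the case where $R$ is complete and equidimensional, has a reductive system of parameters, and
\begin{equation}\label{eqn:sum}
e(M_\p)+e(M_\q)>e(M).
\end{equation}
Let $k$ be a coefficient field of $\hat R$. Its separable closure is infinite. So, by graded Noether normalization, $\gr_\m(R)\otimes_kk'$ has a system of parameters consisting of linear forms for some finite separable extension $k'$ of $k$. Then $R'=\hat R\otimes_kk'$ is a complete local ring with maximal ideal $\m R'$, and it has a reductive system of parameters. Being finite and free over $\hat R$, it is equidimensional. By flatness and (F1), the module $M'=M\otimes_RR'$ is faithful, with the same dimension and multiplicity as $M$.

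Choose minimal primes $\p'$ of $\p R'$ and $\q'$ of $\q R'$ of largest dimension. By flatness they contract to $\p$ and $\q$. By (F1), they have the same dimensions as $\p$ and $\q$, and $\dim(R'/(\p'+\q'))\leq\dim(R/(\p+\q))$. So it suffices to prove the inequality over $R'$.

The ring $R'/\p R'=\widehat{R/\p}\otimes_kk'$ is reduced, because $k'/k$ is separable. Thus $\p$ generates the maximal ideal of $R'_{\p'}$, and $e(M'_{\p'})=e(M_\p)$ by (F1). In case (b) we likewise have $e(M'_{\q'})=e(M_\q)$, and in case (a) we only need $e(M'_{\q'})\geq1$. Either way, (\ref{eqn:sum}) holds over $R'$. We now drop the primes from the notation.

\medskip
Step 2. Let $k$ be a coefficient field of $R$ and $x_1,\ldots,x_d$ a reductive system of parameters. The map $A=k[\![X_1,\ldots,X_d]\!]\to R$ with $X_i\mapsto x_i$ is finite, since $R$ is complete, and injective, since $\dim(R)=d$. The two rings have the same residue field, so (F2) gives $\rank_A(M)=e(M)$.

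\medskip
Step 3. Let $C$ be any quotient of $R/\p\otimes_AR/\q$ that is a domain. The two factors give maps $\alpha,\beta\colon R\to C$ that agree on $A$. Take $f\in R$, and let $\chi\in A[T]$ be as in Lemma~\ref{lem:root}. The image of $\chi$ in $C[T]$ is monic of degree $e(M)$, and it is divisible by each of
\[ (T-\alpha(f))^{e(M_\p)}\qquad\text{and}\qquad(T-\beta(f))^{e(M_\q)}. \]
By (\ref{eqn:sum}), the two roots cannot be distinct. Therefore $\alpha=\beta$. This common map is onto and kills both $\p$ and $\q$, so $C$ is a quotient of $R/(\p+\q)$. As $C$ was arbitrary, Lemma~\ref{lem:count} gives
\[ \dim(R/\p)+\dim(R/\q)\leq d+\dim(R/\p\otimes_AR/\q)\leq d+\dim(R/(\p+\q)). \qedhere \]
\end{proof}

\begin{rem}
The primes are assumed analytically unramified only for the sake of Step 1, where the inequalities $e(M'_{\p'})\geq e(M_\p)$ and $e(M'_{\q'})\geq e(M_\q)$ would be enough. The preprint \cite{oai-lech} proves Lech's conjecture that multiplicity does not decrease under a flat local map of rings. Apply it to $R_\p/\rr R_\p\to R'_{\p'}/\rr R'_{\p'}$ for the minimal primes $\rr\subseteq\p$, and add along a prime filtration of $M_\p$. This gives the first inequality, and the second is obtained in the same way. Granting that result, the words ``analytically unramified'' can be deleted from the theorem.
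\end{rem}

\section{A Theorem in Mixed Characteristic}\label{sec:mixed}

Lemma~\ref{lem:root} does not require a field, so we also recover Theorem 4.1 of \cite{sw}. Here, and only here, we quote Serre's theorem (\cite{serre} Chapter V, Theorem 3): for nonzero modules $U,V$ over any regular local ring $A$, one has $\dim(U)+\dim(V)\leq\dim(A)+\dim(U\otimes_AV)$.

\begin{thm}\label{thm:mixed}
Theorem~\ref{thm:main} remains true if, instead of containing a field, $R/\ann(M)$ has mixed characteristic $p$ and has a reductive system of parameters of the form $p,x_2,\ldots,x_d$.
\end{thm}

\begin{proof}
In Step 1 take $R'=\hat R$, where the given parameters are still reductive. In Step 2, Cohen's theorem provides a complete discrete valuation ring $(W,pW)$ and a local map $W\to R$ inducing an isomorphism of residue fields. Use $A=W[\![X_2,\ldots,X_d]\!]$ with $X_i\mapsto x_i$. As before, $A\to R$ is finite and injective, and $\rank_A(M)=e(M)$. Step 3 is unchanged, except that Serre's theorem replaces Lemma~\ref{lem:count}.
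\end{proof}

\section{Examples}\label{sec:ex}

The first example shows the two roots explicitly, and shows that the inequality in (b) must be strict. For $a=b=1$ it is Example 6.2 of \cite{sw}.

\begin{ex}
Let $R=M=k[\![X,Y]\!]/(X^aY^b)$ with $a,b\geq1$, and let $\p=(x)$ and $\q=(y)$. Take $t=x+y$, $A=k[\![t]\!]$ and $f=x$. Then $\chi=T^a(T-t)^b$, of degree $e(R)=a+b$. Modulo $\p$, the element $f$ is the root $0$, of multiplicity $a=e(R_\p)$. Modulo $\q$, it is the root $t$, of multiplicity $b=e(R_\q)$. The degree is just large enough to allow both, and indeed $\sqrt{\p+\q}=\m$ while $\dim(R/\p)+\dim(R/\q)=2>1=\dim(R)$.
\end{ex}

The second example uses the ring of Example 6.1 of \cite{sw}, for which Theorem~\ref{thm:sw} fails. It shows why Lemma~\ref{lem:root} needs equidimensionality.

\begin{ex}
Let $R=M=k[\![X,Y,Z]\!]/(XY,XZ)$, with $A=k[\![x+y,z]\!]$ and $f=x$. The characteristic polynomial sees only the two-dimensional component, on which $x$ vanishes, so $\chi=T$. Modulo $\q=(y,z)$, the element $f$ is not a root of $\chi$ at all.
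\end{ex}

\end{document}
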